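\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Td}{\widetilde}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Szeg\H{o} kernels and equivariant embeddings: a direct proof]
{A direct proof of the Szeg\H{o} kernel expansion and the equivariant
embedding theorem for CR manifolds with $\R$-action}
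\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact CR manifold with a transversal CR $\R$-action and a
rigid positive CR line bundle $L$. Herrmann, Hsiao and Li proved that the
weighted Fourier--Szeg\H{o} kernel of $L^k$ has a full asymptotic expansion,
and deduced an $\R$-equivariant Kodaira embedding theorem. We give a short
proof of both results which uses neither a torus action nor microlocal
analysis. We write down a Fourier integral of local Bergman kernels and test
it against a basis of joint eigensections of the Kohn Laplacian and the
generator of the action. The equivariant Boutet de Monvel embedding theorem
follows by taking $L$ trivial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $(X,T^{1,0}X)$ be a compact CR manifold of dimension $2n-1$, $n\geq2$,
with a transversal CR $\R$-action generated by a vector field $T$, and let
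$L$ be a rigid positive CR line bundle over $X$. One would like to embed $X$
into projective space by CR sections of $L^k$ in such a way that the action
becomes linear. This was done for circle actions by Hsiao, Li and
Marinescu~\cite{HLM}. The general case, which includes irregular Sasakian
manifolds, is due to Herrmann, Hsiao and Li~\cite{HHL}. In both papers the
embedding comes from a full asymptotic expansion of a weighted
Fourier--Szeg\H{o} kernel. Our purpose is to give a short and self-contained
proof of the expansion and of the embedding, \cite[Theorems 1.1 and 1.2]{HHL}.

The argument of \cite{HHL} has three parts. First, the $\R$-action is
enlarged to a torus action, and $L$ is trivialized over invariant open sets.
Next, Fourier series on the torus and a spectral gap estimate from \cite{HLM}
are used to check the hypotheses of the microlocal theorem in Hsiao's
memoir~\cite{Hs}, which supplies the expansion. Finally, the embedding is
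obtained by repeating \cite[Section 4]{HLM}. Recently Hsiao and
Yang~\cite{HY} extended the embedding theorem to higher codimension. They
work with the scaling limit of the unweighted kernel rather than with a full
expansion.

The idea of the present proof is as follows. In canonical coordinates
$(z,\theta)\in U\times J$, an eigensection of $-iT$ has the form
$e^{i\alpha\theta}u(z)$. This formula makes sense on the whole cylinder
$U\times\R$. Moreover, a linear combination of orthonormal eigensections,
extended in this way, has $L^2$ norm at most its norm on $X$ on every
translate of $U\times J$. Hence a function on the cylinder which is
concentrated near one point can be paired with such a combination by Fourier
inversion in $\theta$, with a negligible error, whatever the orbits and the
eigenvalues look like. We apply this to a Fourier integral of local Bergman
kernels on $U$. Together with a spectral gap, it gives all the components of
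this integral in an eigenbasis, and they turn out to be those of the
Fourier--Szeg\H{o} kernel.

Apart from canonical coordinates, we quote only textbook facts: the spectral
theorem and interior estimates for elliptic operators, Sobolev embedding,
Borel's lemma, and the Bochner--Kodaira--Nakano inequality on an open subset
of $\C^{n-1}$. No Bergman or Szeg\H{o} kernel expansion is assumed.

Several ingredients come from earlier work. The scheme of building a local
reproducing kernel and comparing it with the global one by an $L^2$ estimate
is that of Berman, Berndtsson and Sj\"ostrand~\cite{BBS}. Step~1 in the proof
of Proposition~\ref{p-local} is their contour deformation (see also
\cite{BA,Sj}); in Step~2 we replace their change of variables and symbol
calculus by repeated division. The passage from $\ddbar_b$ at a fixed
frequency to a weighted $\ddbar$ is standard, see \cite{CHT,HMW}.
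Lemma~\ref{l-gap} is a version of the spectral gap in \cite{HLM}, and the
elliptic operator of Lemma~\ref{l-basis} appears in \cite{HHL}, where it
gives finite dimensionality. For trivial $L$ our phase is the one known on
Sasakian manifolds, see \cite{PS} and the references there. Deducing an
embedding from a rescaled kernel goes back to Shiffman and
Zelditch~\cite{SZ}; see also \cite{MM,HLM,HY}.

We turn to the statements. The terminology is recalled in
Section~\ref{s-prelim}. Let $h^L$ be a rigid Hermitian metric on $L$ with
curvature $R^L$, and let $\mathcal L$ be the Levi form. Throughout,
$I\subset\R$ is a compact interval with non-empty interior $I^\circ$ such that
\begin{equation}\label{e-pos}
R^L_x-2t\mathcal L_x>0\quad\text{for all $x\in X$, $t\in I$}.
\end{equation}
Fix $t_0\in I$. We give $\C TX$ the Hermitian metric
$\langle\,\cdot\,|\,\cdot\,\rangle$ induced by $R^L-2t_0\mathcal L$, for
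which $T^{1,0}X$, $T^{0,1}X$ and $T$ are mutually orthogonal and $T$ has
length one. Its volume form $dv_X$ and $h^L$ define an inner product
$(\,\cdot\,|\,\cdot\,)$ on $L^2(X,L^k)$. Put
\[
\mathcal H^0_{b,\alpha}(X,L^k)=\{u\in C^\infty(X,L^k);\ \ddbar_bu=0,\
-iTu=\alpha u\},\qquad
\mathcal H_k=\bigoplus_{\alpha\in kI}\mathcal H^0_{b,\alpha}(X,L^k).
\]
The space $\mathcal H_k$ has finite dimension $d_k$ (Lemma~\ref{l-basis}).
An orthonormal basis $f_1,\dots,f_{d_k}$ of $\mathcal H_k$ is called
\emph{adapted} if each $f_j$ lies in some
$\mathcal H^0_{b,\alpha_j}(X,L^k)$. Fix a real function
$\tau\in C^\infty_0(I^\circ)$, $\tau\not\equiv0$. The weighted
Fourier--Szeg\H{o} kernel is
\[
P_k(x,y)=\sum_{j=1}^{d_k}\tau(\alpha_j/k)^2\,f_j(x)\otimes f_j(y)^*.
\]
It is the kernel of the orthogonal projection onto $\mathcal H_k$ followed by
$\tau(-iT/k)^2$, so it does not depend on the adapted basis. If $s$ is a
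local rigid CR frame of $L$ with $|s|^2_{h^L}=e^{-2\Phi}$, we write sections
as $u=\Td u\,e^{k\Phi}s^k$. The localized kernel is
\[
P_{k,s}(x,y)=\sum_j\tau(\alpha_j/k)^2\,\Td f_j(x)\ol{\Td f_j(y)}.
\]

\begin{theorem}\label{t-kernel}
Let $D$ be a canonical coordinate patch, with points $x=(z,\theta)$,
$y=(w,\theta')$. Let $s$ be a rigid CR frame of $L$ on $D$ and let
$D_0\Subset D$. Then
\begin{equation}\label{e-main}
P_{k,s}(x,y)=\int_\R e^{ik\varphi(x,y,t)}g(x,y,t,k)\,dt+O(k^{-\infty})
\quad\text{on $D_0\times D_0$}.
\end{equation}
The phase $\varphi\in C^\infty(D\times D\times I)$ is affine in $t$ and
satisfies, for some $c>0$,
\begin{equation}\label{e-phase}
\begin{split}
&d_x\varphi|_{x=y}=-d_y\varphi|_{x=y}=-2\Im\ddbar_b\Phi(x)+t\omega_0(x),\\
&\Im\varphi\geq c|z-w|^2,\qquad
\Im\varphi+|\pr_t\varphi|^2\geq c|x-y|^2,\\
&\varphi=\pr_t\varphi=0\ \text{ if and only if }\ x=y.
\end{split}
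\end{equation}
The amplitude $g\sim\sum_{j\geq0}k^{n-j}g_j(x,y,t)$ is a symbol supported in
a fixed compact subset of $D\times D\times I^\circ$, and
\begin{equation}\label{e-lead}
g_0(x,x,t)=(2\pi)^{-n}\det(R^L_x-2t\mathcal L_x)\,\tau(t)^2,\qquad x\in D_0,
\end{equation}
where the determinant is taken with respect to
$\langle\,\cdot\,|\,\cdot\,\rangle$.
\end{theorem}

\begin{theorem}\label{t-embed}
There is $k_0$ such that, for every $k\geq k_0$ and every adapted basis of
$\mathcal H_k$, the map
\[
F_k:X\to\C\mathbb P^{d_k-1},\qquad
x\mapsto\big[\tau(\alpha_1/k)f_1(x),\dots,\tau(\alpha_{d_k}/k)f_{d_k}(x)\big],
\]
is a well-defined smooth CR embedding. It is equivariant for the action
\[
\eta\circ[a_1,\dots,a_{d_k}]
=[e^{i\alpha_1\eta}a_1,\dots,e^{i\alpha_{d_k}\eta}a_{d_k}],\qquad\eta\in\R.
\]
Thus $F_k(X)$ is a CR submanifold on which this action is locally free. The
same holds for the unweighted map $\widehat F_k=[f_1,\dots,f_{d_k}]$.
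\end{theorem}

\begin{remark}
The setting of \cite{HHL} is $R^L>0$, $t_0=0$, $I=[-\delta,\delta]$ with
$\delta$ small, and $\tau=\tau_\delta$. Then $P_k$ and $F_k$ are the kernel
$P_{k,\delta}$ and the map $\Phi_{k,\delta}$ of that paper. One convention
differs: we take $\omega_0(T)=1$, while \cite{HHL} takes $\omega_0(T)=-1$.
Reversing $\omega_0$ reverses $\mathcal L$, and the substitution $t\mapsto-t$
gives Theorem~\ref{t-kernel} in the other convention, with $\tau(-t)$ in
\eqref{e-lead}. For even $\tau$ this is the formula printed in \cite{HHL}.
For other $\tau$ the reflection is needed, since in that convention
$e^{ik\varphi}$ has frequency $-kt$ along the orbits.
\end{remark}

\subsection{Application: the equivariant Boutet de Monvel embedding theorem}

Since $I$ need not contain $0$, we also recover \cite[Theorem 1.7]{HHL}.

\begin{corollary}
A compact connected strongly pseudoconvex CR manifold with a transversal CR
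$\R$-action has a CR embedding $(f_1,\dots,f_N)$ into some $\C^N$ such that
$f_j(\eta\circ x)=e^{i\alpha_j\eta}f_j(x)$ with $\alpha_j\in\R$.
\end{corollary}

\begin{proof}
Take $L$ trivial with the flat metric. As $\mathcal L$ is definite,
\eqref{e-pos} holds for $I=[1,2]$ or for $I=[-2,-1]$. For large $k$ the CR
map $(f_1,\dots,f_{d_k})$ is an injective immersion, because its
projectivization $\widehat F_k$ is one.
\end{proof}

\section{Preliminaries}\label{s-prelim}

\subsection{Some standard notations}

We put $m=n-1$ and write $d\lambda$ for Lebesgue measure on $\C^m$. For a
function $\psi(z)$ we write $\psi_j=\pr\psi/\pr z_j$,
$\psi_{\bar l}=\pr\psi/\pr\ol z_l$, and so on. The letters $c,C$ denote
positive constants independent of $k$. A quantity is $O(k^{-\infty})$ if it
is $O(k^{-N})$ for every $N$. For kernels, ``$O(k^{-\infty})$ on an open
set'' means that this holds locally uniformly for every derivative, in the
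unitary frames $e^{k\Phi}s^k$. We call $g$ a symbol with
$g\sim\sum_jk^{n-j}g_j$ if every derivative of $g-\sum_{j<N}k^{n-j}g_j$ is
locally uniformly $O(k^{n-N})$, for every $N$.

We use Borel's lemma in its two usual forms (cf.\ \cite[Theorem 1.2.6]{Ho}).
Every sequence of smooth functions $g_j$ has such an asymptotic sum. Every
formal power series whose coefficients depend smoothly on parameters is the
Taylor series of a function which is smooth in the variables and the
parameters.

\subsection{CR manifolds with $\R$-action}

The action $x\mapsto\eta\circ x$ is CR if its flow preserves $T^{1,0}X$, and
transversal if $\C TX=T^{1,0}X\oplus T^{0,1}X\oplus\C T$. By Baouendi,
Rothschild and Treves~\cite{BRT}, every point then lies in a
\emph{canonical coordinate patch} $D=U\times J$. Here $U\subset\C^m$ is a
ball, $J$ is a bounded open interval, $T=\pr/\pr\theta$, and $T^{1,0}X$ is
spanned by
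\[
Z_j=\frac{\pr}{\pr z_j}-i\phi_j(z)\frac{\pr}{\pr\theta},\qquad j=1,\dots,m,
\]
for a real function $\phi\in C^\infty(U)$. Let $\omega_0$ be the real
one-form which annihilates $T^{1,0}X\oplus T^{0,1}X$ and has
$\omega_0(T)=1$, and let $\mathcal L=-\frac1{2i}d\omega_0$ on
$T^{1,0}X\times T^{0,1}X$. On $D$,
\begin{equation}\label{e-omega}
\omega_0=d\theta+2\Im\ddbar\phi,\qquad
\mathcal L(Z_j,\ol Z_l)=\phi_{j\bar l}.
\end{equation}

\subsection{Rigid CR line bundles}

A rigid CR line bundle has local frames $s$, called rigid CR frames, whose
transition functions are CR and annihilated by $T$. The operators $T$ and
$\ddbar_b$ act on $L^k$-valued forms through the coefficients in the frames
$s^k$. The metric $h^L$ is rigid if its weights $\Phi$ satisfy $T\Phi=0$.
From now on a \emph{patch} is a canonical coordinate patch together with a
rigid CR frame. On a patch $\Phi=\Phi(z)$ and
$R^L(Z_j,\ol Z_l)=2\Phi_{j\bar l}$. For $t\in I$ put
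\begin{equation}\label{e-psi}
\psi=\psi^t=\Phi-t\phi,\qquad\text{so that}\quad
(R^L-2t\mathcal L)(Z_j,\ol Z_l)=2\psi_{j\bar l}.
\end{equation}
By \eqref{e-pos}, $\psi^t$ is strictly plurisubharmonic. The matrix
$\langle Z_j|Z_l\rangle=2\psi^{t_0}_{j\bar l}$ is a K\"ahler metric on $U$,
and
\[
dv_X=\rho(z)\,d\lambda(z)\,d\theta,\qquad
\rho=2^m\det\big(\langle Z_j|Z_l\rangle\big).
\]
In the unitary frame, $\ddbar_bu$ has components
$(\ol Z_l+k\Phi_{\bar l})\Td u$. Since all these data are independent of
$\theta$, the operator $-iT$ is symmetric and commutes with $\ddbar_b$ and
with its formal adjoint $\ddbar_b^*$.

Let $\alpha=kt$ with $t\in I$. The section
$s_\alpha=e^{i\alpha\theta+\alpha\phi}s^k$ is CR, and
$|s_\alpha|^2=e^{-2k\psi^t}$. A form on $D$ with $-iTf=\alpha f$ can be
written $f=h\,s_\alpha$, where $h$ is a form on $U$, and
\begin{equation}\label{e-dict}
\ddbar_b(h\,s_\alpha)=(\ddbar h)\,s_\alpha,\qquad
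\ddbar_b^*(h\,s_\alpha)=(\ddbar^*h)\,s_\alpha.
\end{equation}
Here $\ddbar^*$ is the formal adjoint for the K\"ahler metric on $U$ and the
weight $e^{-2k\psi^t}$. (For the second identity, pair with
$\beta(\theta)h'(z)s_\alpha$, where $\beta$ and $h'$ have compact support.
The term containing $d\beta/d\theta$ integrates to zero.)

For the same metric and weight, the Bochner--Kodaira--Nakano formula
\cite[Section 1.4]{MM} bounds $\|\ddbar h\|^2+\|\ddbar^*h\|^2$ from below,
for compactly supported $(0,1)$-forms $h$, by the integral of the curvature
term $2k\,\pr\ddbar\psi^t+\mathrm{Ric}$ evaluated on $h$. So for
$U'\Subset U$ there are $c,C$ such that
\begin{equation}\label{e-bkn}
\|\ddbar h\|^2+\|\ddbar^*h\|^2\geq(ck-C)\norm h^2,\qquad
h\in\Omega^{0,1}_0(U'),\ t\in I.
\end{equation}

\section{The operator $-iT$}\label{s-T}

Let $\Box_b=\ddbar_b^*\ddbar_b$, acting on $C^\infty(X,L^k)$.

\begin{lemma}\label{l-basis}
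The space $L^2(X,L^k)$ has an orthonormal basis of smooth sections $e_\nu$
with
\[
-iTe_\nu=\alpha_\nu e_\nu,\qquad\Box_be_\nu=\mu_\nu e_\nu,\qquad
\alpha_\nu\in\R,\quad\mu_\nu\geq0.
\]
The $e_\nu$ with $\alpha_\nu\in kI$ and $\mu_\nu=0$ are finite in number and
form an adapted basis of $\mathcal H_k$.
\end{lemma}

\begin{proof}
A real covector which annihilates $T^{0,1}X$ and $T$ is zero. Hence the
symmetric operator $\Box_b-T^2$ is elliptic. Its spectrum is discrete, and
its eigenspaces are finite dimensional and consist of smooth sections. They
are preserved by $-iT$, which we diagonalize on each of them. This gives the
$e_\nu$, with $\mu_\nu+\alpha_\nu^2\to\infty$. Finally, $\mu_\nu=0$ means
$\ddbar_be_\nu=0$, and an element of $\mathcal H^0_{b,\alpha}(X,L^k)$ is
orthogonal to every $e_\nu$ with $(\alpha_\nu,\mu_\nu)\neq(\alpha,0)$.
\end{proof}

On a patch $D=U\times J$ we have $\Td e_\nu=e^{i\alpha_\nu\theta}u_\nu(z)$.
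We use this formula to extend $\Td e_\nu$ to $U\times\R$. By linearity this
extends $\Td v$ for every finite sum $v=\sum c_\nu e_\nu$. The cylinder
carries the measure $dv=\rho\,d\lambda\,d\theta$.

\begin{lemma}\label{l-slab}
For every finite sum $v=\sum c_\nu e_\nu$ and every $a\in\R$,
\[
\int_{U\times(J+a)}|\Td v|^2\,dv\leq\norm v^2.
\]
\end{lemma}

\begin{proof}
The left side is the squared $L^2$ norm over $D$ of the section
$\sum c_\nu e^{i\alpha_\nu a}e_\nu$, whose norm over $X$ is $\norm v$.
\end{proof}

\begin{lemma}\label{l-gap}
For large $k$, if $\alpha_\nu\in kI$ and $\mu_\nu\neq0$, then
$\mu_\nu\geq ck$.
\end{lemma}

\begin{proof}
Put $\alpha=\alpha_\nu$ and $f=\ddbar_be_\nu$. Then $f\neq0$,
$\ddbar_bf=0$, $-iTf=\alpha f$, and $\|\ddbar_b^*f\|^2=\mu_\nu\norm f^2$.
Choose finitely many patches $U_a\times J_a$ and functions
$\kappa_a\in C_0^\infty(U_a)$, independent of $k$, such that the sets
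$\{\kappa_a=1\}\times J_a$ cover $X$. On each patch write $f=h_as_\alpha$
and apply \eqref{e-bkn} to $\kappa_ah_a$. The commutators of $\ddbar$ and
$\ddbar^*$ with $\kappa_a$ are bounded independently of $k$. The pointwise
norms of $f$ and $\ddbar_b^*f$ do not depend on $\theta$, so their integrals
over $U_a$ and over $U_a\times J_a$ differ by the factor $|J_a|$. Using
\eqref{e-dict} and summing over $a$, we get
\[
(ck-C)\norm f^2\leq C'\big(\|\ddbar_b^*f\|^2+\norm f^2\big)
=C'(\mu_\nu+1)\norm f^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{l-poly}
On each compact subset of a patch,
$|\pr^\gamma\Td u|\leq C_\gamma k^{n+|\gamma|}\norm u$ for all
$u\in\mathcal H_k$ and all multi-indices $\gamma$. Moreover,
$d_k\leq Ck^{2n}$.
\end{lemma}

\begin{proof}
The system $(\ol Z_1,\dots,\ol Z_m,T)$ has injective principal symbol. So for
$D'\Subset D''\Subset D$,
\[
\|\Td u\|_{H^{N+1}(D')}\leq C\Big(\sum_l\|\ol Z_l\Td u\|_{H^N(D'')}
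+\|T\Td u\|_{H^N(D'')}+\|\Td u\|_{H^N(D'')}\Big).
\]
Here $\ol Z_l\Td u=-k\Phi_{\bar l}\Td u$, and $Tu\in\mathcal H_k$ with
$\norm{Tu}\leq Ck\norm u$. By induction on $N$,
$\|\Td u\|_{H^N(D')}\leq Ck^N\norm u$ for all $u\in\mathcal H_k$ and all
$D'\Subset D$. Sobolev embedding with $N=n+|\gamma|$ gives the first claim.
For the second, integrate
$\sum_j|f_j(x)|^2=\sup_{u\in\mathcal H_k,\,\norm u=1}|u(x)|^2\leq Ck^{2n}$
over $X$.
\end{proof}

\section{Local Bergman kernels}\label{s-local}

Fix a patch $D=U\times J$ and a ball $U_1\Subset U$. We consider smooth
functions of $(z,w,t)$ and put $\zeta=z-w$. Derivatives are taken in $z$, and
$\pr_{\bar l}$ stands for $\pr/\pr\ol z_l$. A function is \emph{flat} if it
vanishes to infinite order at $\zeta=0$.

\begin{lemma}\label{l-div}
Every smooth function $f$ can be written $f=\ol b+\sum_j\zeta_jf_j$, where
$b$ and the $f_j$ are smooth and the $\pr_{\bar l}b$ are flat.
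\end{lemma}

\begin{proof}
Split the Taylor series of $f$ in $(\zeta,\ol\zeta)$ into a series in
$\ol\zeta$ alone and multiples of the $\zeta_j$. Realize each part by Borel's
lemma. The remainder $R$ is flat, so
$R=\sum_j\zeta_j\,(\ol\zeta_jR/|\zeta|^2)$ with smooth coefficients.
\end{proof}

Apply the lemma to $\Phi(z)$ and to $\phi(z)$ on $U\times U$, and combine the
results as in \eqref{e-psi}. We obtain smooth functions $\Psi$ and
$\vartheta_j$, affine in $t$, such that the $\pr_{\bar l}\Psi$ are flat and
\[
Q:=2\psi(z)-2\ol\Psi=\sum_j\zeta_j\vartheta_j.
\]
The Taylor series of $\Psi$ is
$\sum_\gamma\pr_z^\gamma\psi(w)\zeta^\gamma/\gamma!$. Put
\[
q(z,w,t)=\psi(z)+\psi(w)-2\Psi(z,w,t),\qquad M_{lj}=\pr_{\bar l}\vartheta_j.
\]
Taylor's formula gives
\begin{equation}\label{e-taylor}
q=2i\Im\sum_l\psi_{\bar l}(w)\ol\zeta_l+O(|\zeta|^2),\qquad
\Re q=\sum_{j,l}\psi_{j\bar l}(w)\zeta_j\ol\zeta_l+O(|\zeta|^3),
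\end{equation}
and $M_{lj}=2\psi_{j\bar l}(w)$ at $\zeta=0$. We can therefore fix $r>0$ such
that $W=\{(z,w);\,w\in U_1,\ |\zeta|<r\}$ is relatively compact in
$U\times U$ and
\begin{equation}\label{e-good}
\Re q\geq c|\zeta|^2,\qquad\det M\neq0\qquad\text{on $\ol W\times I$}.
\end{equation}

\begin{proposition}\label{p-local}
There is a symbol $b\sim\sum_jk^{m-j}b_j(z,w,t)$ on $U\times\ol U_1\times I$,
vanishing for $|\zeta|\geq r/2$, with
$b_0(w,w,t)=(2\pi)^{-m}\det(R^L-2t\mathcal L)$, such that
$B_{w,t}(z)=e^{-kq}b$ has the following properties, uniformly in
$w\in U_1$ and $t\in I$.
\begin{enumerate}
\item[(a)] $\sup_U|(\pr_{\bar l}+k\psi_{\bar l})B_{w,t}|=O(k^{-\infty})$ for
$l=1,\dots,m$.
\item[(b)] If $u=He^{-k\psi}$ with $H$ holomorphic on $U$, then
\[
\int_Uu\,\ol{B_{w,t}}\,\rho\,d\lambda
=u(w)+O(k^{-\infty})\norm u_{L^2(U,\rho\,d\lambda)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
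Let $\kappa(\zeta)$ be a real cut-off function supported in $|\zeta|<r/2$ and
equal to $1$ near $0$. Fix $u$ as in (b), of norm one. For $a$ smooth near
$\ol W\times I$ put
\[
\Lambda(a)=\Big(\frac k\pi\Big)^m\int\kappa\,a\,u\,e^{-k\ol q}\,d\lambda(z)
=\Big(\frac k\pi\Big)^me^{-k\psi(w)}\int\kappa\,a\,H\,e^{-kQ}\,d\lambda(z).
\]
By the first expression and \eqref{e-good}, $|\Lambda(a)|\leq Ck^m\sup|a|$.
In the second expression we can integrate by parts in $\ol z$ without
differentiating $H$. The terms in which a derivative falls on $\kappa$ are
exponentially small, again by \eqref{e-good}.

\emph{Step 1. We claim that $\Lambda(\det M)=u(w)+O(k^{-\infty})$.}
For $\eta\geq0$ replace $\vartheta_j$ by $\vartheta_j+\eta\ol\zeta_j$. Then
$M$ becomes $M^\eta=M+\eta\,\mathrm{Id}$, and $e^{-kQ}$ becomes
$E=e^{-kQ-k\eta|\zeta|^2}$, with
$\pr_{\bar l}E=-kE\sum_jM^\eta_{lj}\zeta_j$. The cofactors $C_{lj}$ of
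$M^\eta$ satisfy
\[
\sum_lC_{lj}M^\eta_{lj'}=\delta_{jj'}\det M^\eta,\qquad
\sum_jC_{jj}=\pr_\eta\det M^\eta,\qquad
\sum_l\pr_{\bar l}C_{lj}=0.
\]
The last identity says that the wedge product of the forms
$\ddbar(\vartheta_{j'}+\eta\ol\zeta_{j'})$, $j'\neq j$, is $\ddbar$-closed.
It follows that
\[
\sum_{l,j}\pr_{\bar l}\big(E\,C_{lj}\ol\zeta_j\big)
=E\big(-k|\zeta|^2\det M^\eta+\pr_\eta\det M^\eta\big)
=\pr_\eta\big(E\det M^\eta\big).
\]
Put $\Lambda_\eta=\Lambda(e^{-k\eta|\zeta|^2}\det M^\eta)$. After an
integration by parts, $d\Lambda_\eta/d\eta$ is an integral over the support
of $d\kappa$, where $|\zeta|$ is bounded below. Hence
\[
|d\Lambda_\eta/d\eta|\leq Ck^m(1+\eta)^{m-1}e^{-ck(1+\eta)},
\]
and the integral of this over $\eta\geq0$ is $O(k^{-\infty})$. As
$\eta\to\infty$ with $k$ fixed, $(k/\pi)^me^{-k\eta|\zeta|^2}\det M^\eta$
tends to the Dirac mass at $z=w$. So $\Lambda_\eta\to u(w)$, and the claim
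follows.

\emph{Step 2. We correct the amplitude.}
Since $\pr_{\bar l}Q=\sum_jM_{lj}\zeta_j$ and $M$ is invertible, each
$\zeta_j$ is a combination of the $\pr_{\bar l}Q$ with smooth coefficients.
Start with $a_0=\det M$. Given $a_j$, apply Lemma~\ref{l-div} to
$a_j/(\pi^m\rho(z))$ and write
\[
a_j=\pi^m\rho\,\ol{b_j'}+\sum_lv_{jl}\,\pr_{\bar l}Q,
\]
with the $\pr_{\bar l}b_j'$ flat. Then put
$a_{j+1}=\sum_l\pr_{\bar l}v_{jl}$. These functions do not depend on $k$ or
$u$. As $e^{-kQ}\pr_{\bar l}Q=-k^{-1}\pr_{\bar l}e^{-kQ}$, an integration by
parts gives
\[
\Lambda(a_j)=\Lambda(\pi^m\rho\,\ol{b_j'})+k^{-1}\Lambda(a_{j+1})
+O(k^{-\infty}).
\]
With Step 1 we obtain, for every $N$,
\[
u(w)=\sum_{j<N}k^{-j}\Lambda(\pi^m\rho\,\ol{b_j'})+O(k^{m-N}).
\]
Let $b$ be $\kappa$ times an asymptotic sum of $\sum_jk^{m-j}b_j'$, so that
$b_j=\kappa b_j'$. The last formula is then (b). At $\zeta=0$ we have
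$b_0=\det(2\psi_{j\bar l})/(\pi^m\rho)
=(2\pi)^{-m}\det(R^L-2t\mathcal L)$.

For (a), we compute
\[
(\pr_{\bar l}+k\psi_{\bar l})B_{w,t}
=e^{-kq}\big(\pr_{\bar l}b+2kb\,\pr_{\bar l}\Psi\big).
\]
The functions $\pr_{\bar l}b_j$ and $\pr_{\bar l}\Psi$ are flat, and
$|\zeta|^{2N}e^{-ck|\zeta|^2}\leq C_Nk^{-N}$. This proves (a).
\end{proof}

\section{Szeg\H{o} kernels and equivariant embedding theorems}

Given $D_0\Subset D=U\times J$, choose $D_1=U_1\times J_1$ with
$D_0\Subset D_1\Subset D$, and apply Section~\ref{s-local} to $U_1$. Define
\begin{equation}\label{e-varphi}
\varphi(x,y,t)=t(\theta-\theta')+iq(z,w,t)=\varphi_0(z,w)+t\varphi_1(x,y).
\end{equation}
Then $\Im\varphi=\Re q$ and $\varphi_1=\theta-\theta'+\sigma(z,w)$, where
$\sigma=i\pr_tq$ is smooth and vanishes at $z=w$. For $x\in U\times\R$ and
$y\in D_1$ put
\[
G_y(x)=\frac k{2\pi}\int e^{ikt(\theta-\theta')}\tau(t)^2B_{w,t}(z)\,dt
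=\frac k{2\pi}\int e^{ik\varphi}\,\tau^2\,b\,dt.
\]
Since $\pr_te^{ik\varphi}=ik\varphi_1e^{ik\varphi}$, integration by parts in
$t$ and \eqref{e-good} give, for every $N$,
\begin{equation}\label{e-decay}
|G_y(x)|\leq C_Nk^ne^{-ck|z-w|^2}(1+k|\varphi_1|)^{-N}
\leq C_N'k^n\big(1+\sqrt k\,|x-y|\big)^{-N}.
\end{equation}
For the second inequality we used
$|\theta-\theta'|\leq|\varphi_1|+C|z-w|$.

Let $\beta\in C_0^\infty(J)$ be real and equal to $1$ near $\ol J_1$. Let
$K_y$ be the smooth section of $L^k$ over $X$, supported in $D$, with
$\Td K_y=\beta(\theta)G_y$. Let
\[
P_y=\sum_j\tau(\alpha_j/k)^2\,\ol{\Td f_j(y)}\,f_j,
\]
so that $\Td P_y(x)=P_{k,s}(x,y)$ for $x\in D$.

\begin{proposition}\label{p-main}
We have $P_y(x)=K_y(x)+O(k^{-\infty})$ on $X\times D_1$.
\end{proposition}

\begin{proof}
We first show that $\norm{P_y-K_y}=O(k^{-\infty})$, uniformly in $y\in D_1$.

Let $v=\sum c_\nu e_\nu$ be a finite sum. On the support of $1-\beta$ the
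distance $|\theta-\theta'|$ is bounded below. Cover $U\times\R$ by the slabs
$U\times(\ol J+a|J|)$, $a\in\mathbb Z$. By \eqref{e-decay}, the $L^2$ norms
of $(1-\beta)G_y$ on these slabs have sum $O(k^{-\infty})$. So
Lemma~\ref{l-slab} and the Cauchy--Schwarz inequality give
\[
(\,v\,|\,K_y\,)=\int_{U\times\R}\Td v\,\ol{G_y}\,dv+O(k^{-\infty})\norm v.
\]
The integral over $\theta$ is computed by Fourier inversion, and we find
\begin{equation}\label{e-key}
(\,v\,|\,K_y\,)=\sum_{\alpha_\nu\in kI}c_\nu\,\tau(\alpha_\nu/k)^2\,
e^{i\alpha_\nu\theta'}\int_Uu_\nu\,\ol{B_{w,\alpha_\nu/k}}\,\rho\,d\lambda
+O(k^{-\infty})\norm v.
\end{equation}
We split the basis $(e_\nu)$ into three parts and find the component of
$K_y$ in the closed span of each.

(i) \emph{The $e_\nu$ with $\alpha_\nu\notin kI$.} If $v$ is a combination of
these, the sum in \eqref{e-key} is empty. So this component has norm
$O(k^{-\infty})$.

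(ii) \emph{The $e_\nu$ with $\alpha_\nu\in kI$ and $\mu_\nu\neq0$.} By
Lemma~\ref{l-gap}, the squared norm of this component is at most
\[
(ck)^{-1}\sum_\nu\mu_\nu|(\,K_y\,|\,e_\nu\,)|^2=(ck)^{-1}\|\ddbar_bK_y\|^2.
\]
The components of $\ddbar_bK_y$ are
\[
(\ol Z_l+k\Phi_{\bar l})(\beta G_y)
=\frac{k\beta}{2\pi}\int e^{ikt(\theta-\theta')}\tau^2\,
(\pr_{\bar l}+k\psi^t_{\bar l})B_{w,t}\,dt
+i\phi_{\bar l}\frac{d\beta}{d\theta}G_y.
\]
Both terms are uniformly $O(k^{-\infty})$, by Proposition~\ref{p-local}(a)
and \eqref{e-decay}. So this component also has norm $O(k^{-\infty})$.

(iii) \emph{The $e_\nu$ with $\alpha_\nu\in kI$ and $\mu_\nu=0$.} These form
an adapted basis of $\mathcal H_k$. With $t=\alpha_\nu/k$, the function
$u_\nu e^{k\psi^t}$ is holomorphic by \eqref{e-dict}, and
$\int_U|u_\nu|^2\rho\,d\lambda\leq1/|J|$. By \eqref{e-key} and
Proposition~\ref{p-local}(b),
\[
(\,e_\nu\,|\,K_y\,)=\tau(\alpha_\nu/k)^2\,\Td e_\nu(y)+O(k^{-\infty}),
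\]
uniformly in $\nu$. Since $d_k\leq Ck^{2n}$, this component differs from
$P_y$ by $O(k^{-\infty})$ in norm.

This proves the $L^2$ estimate. Now let $R_k(x,y)$ be $P_y(x)-K_y(x)$,
written in the unitary frame of any patch $D'$ and multiplied by a fixed
function in $C_0^\infty(D'\times D_1)$. Each derivative of $R_k$ is bounded
by a power of $k$. For $P_y$ this is Lemma~\ref{l-poly}. For $K_y$ it follows
from the definition, since two unitary frames differ by the $k$-th power of a
smooth function of modulus one. Hence, for every $N$,
\[
\norm{R_k}_{H^N}^2\leq\norm{R_k}_{L^2}\norm{R_k}_{H^{2N}}=O(k^{-\infty}),
\]
and Sobolev embedding completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-kernel}]
Take $\beta_0\in C_0^\infty(D_1)$ equal to $1$ on $D_0$ and put
\[
g(x,y,t,k)=\frac k{2\pi}\,\beta(\theta)\,\beta_0(y)\,\tau(t)^2\,b(z,w,t,k).
\]
Propositions~\ref{p-main} and~\ref{p-local} give \eqref{e-main} and
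\eqref{e-lead}. By \eqref{e-taylor} and \eqref{e-omega},
\[
d_x\varphi|_{x=y}=t\,d\theta-2\Im\ddbar\psi^t=t\omega_0-2\Im\ddbar_b\Phi.
\]
Since $\varphi(x,x,t)=0$, we also have $d_y\varphi=-d_x\varphi$ on the
diagonal.

It remains to obtain the lower bounds on all of $D\times D\times I$. For this
we change $\varphi$ outside the support of $g$. By \eqref{e-good}, the
inequality
\begin{equation}\label{e-lower}
\Re q+A|z-w|^2\geq c\big(|z-w|^2+|\sigma|^2\big),\qquad t\in I,
\end{equation}
holds on $W$ with $A=0$ and some $c>0$. The function
$(|\Re q|+|\sigma|^2)/|z-w|^2$ is locally bounded on $U\times U\times I$. So
\eqref{e-lower} holds on all of $U\times U$ for some smooth
$A(z,w)\geq0$. On the support of $g$ the pair $(z,w)$ stays in a compact
subset of $W$, and after multiplying $A$ by a cut-off function we may assume
that $A$ vanishes there.

Replace $\varphi$ by $\varphi+iA|z-w|^2$. This changes neither the integral
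in \eqref{e-main}, nor $\pr_t\varphi=\theta-\theta'+\sigma$, nor the values
of $\varphi$ and $d\varphi$ on the diagonal. Now \eqref{e-lower} gives
$\Im\varphi\geq c|z-w|^2$ and
\[
\Im\varphi+|\pr_t\varphi|^2\geq c\big(|z-w|^2+|\sigma|^2\big)
+|\theta-\theta'+\sigma|^2\geq c'|x-y|^2.
\]
The last line of \eqref{e-phase} follows from this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-embed}]
By Theorem~\ref{t-kernel} and compactness,
\begin{equation}\label{e-diag}
P_k(x,x)=k^n\int g_0(x,x,t)\,dt+O(k^{n-1})\geq ck^n
\end{equation}
for large $k$. So the components of $F_k$ have no common zero. The point they
define in $\C\mathbb P^{d_k-1}$ does not depend on the local frame of $L^k$.
Thus $F_k$ is well defined and smooth, and it is CR because quotients of CR
sections are CR functions. On a patch,
$\Td f_j(z,\theta+\eta)=e^{i\alpha_j\eta}\Td f_j(z,\theta)$. Hence
$F_k(\eta\circ x)=\eta\circ F_k(x)$ for small $\eta$, uniformly in $x$, and
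then for all $\eta$ by the group law.

To prove that $F_k$ is an injective immersion, consider
\[
\Theta_k(x,y)=\frac{|P_k(x,y)|^2}{P_k(x,x)P_k(y,y)}\leq1,
\]
which does not depend on the basis. If $F_k(y)=[a']$, then
$\Theta_k(\cdot,y)$ is the composition of $F_k$ with the function
$[a]\mapsto|\langle a,a'\rangle|^2/(|a|^2|a'|^2)$, which attains its maximum
$1$ at $[a']$. Suppose that, along a sequence $k\to\infty$, the map $F_k$ is
not an injective immersion for some adapted basis. Then there are points
$y_k$ such that one of the following holds:
\begin{enumerate}
\item[(A)] the Hessian of $\Theta_k(\cdot,y_k)$ at its maximum point $y_k$ is
degenerate;
\item[(B)] $\Theta_k(x_k,y_k)=1$ for some $x_k\neq y_k$.
\end{enumerate}
Passing to a subsequence, we may assume that $y_k=(w_k,\theta_k')\to p$.
Choose a patch with $p\in D_0$, and take $\varphi$ as in \eqref{e-varphi}.
On $D$ we use the rescaled coordinates
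\[
\xi=(\xi',\xi'')=\big(\sqrt k\,(z-w_k),\ k\Re\varphi_1(x,y_k)\big)
\in\C^m\times\R.
\]
Their inverse is $z=w_k+\xi'/\sqrt k$,
$\theta=\theta_k'+\xi''/k-\Re\sigma(z,w_k)$. It converges to the constant map
$p$ in $C^\infty_{\rm loc}(\C^m\times\R)$. In these coordinates
\[
ik\varphi=ik\Re\varphi_0+it\xi''-k\Re q.
\]
The first term on the right does not depend on $t$, so it does not affect the
modulus of the integral in \eqref{e-main}. By \eqref{e-taylor}, $k\Re q$
converges in $C^\infty_{\rm loc}$, uniformly in $t\in I$, to the positive
definite form
$\ell_t(\xi')=\sum\psi^t_{j\bar l}(p)\xi'_j\ol{\xi'_l}$. Therefore
\[
\Theta_k(\cdot,y_k)\longrightarrow
\Theta(\xi):=\big|\mathbb E\,e^{it\xi''-\ell_t(\xi')}\big|^2
\quad\text{in $C^\infty_{\rm loc}(\C^m\times\R)$},
\]
where $\mathbb E$ is the average over $t$ for the probability density
proportional to $g_0(p,p,t)$.

We have $\Theta(\xi)<1$ for $\xi\neq0$. Indeed, if $\xi'\neq0$ the integrand
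has modulus less than one. If $\xi'=0$ and $\xi''\neq0$, it has modulus one
and is not constant on any interval. Moreover,
\[
\Theta(\xi)=1-2\,\mathbb E\,\ell_t(\xi')
-\big(\mathbb E\,t^2-(\mathbb E\,t)^2\big)\,\xi''^{\,2}+O(|\xi|^3),
\]
and the variance is positive, so the Hessian of $\Theta$ at $0$ is negative
definite. Hence there is $\varepsilon>0$ such that, for large $k$, the
Hessian of $\Theta_k(\cdot,y_k)$ is negative definite on the ball
$|\xi|\leq\varepsilon$. This excludes (A). It also shows that $\xi=0$ is the
only maximum point in this ball.

So (B) holds for all large $k$ in the sequence, with $x_k$ outside the ball.
By \eqref{e-diag}, $|P_k(x_k,y_k)|\geq ck^n$. Proposition~\ref{p-main} and the
first inequality in \eqref{e-decay} then show that $x_k\in D$ and that
$\xi(x_k)$ is bounded. A limit point $\xi$ of this sequence has
$|\xi|\geq\varepsilon$ and $\Theta(\xi)=1$, a contradiction.

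Thus for large $k$ the map $F_k$ is an injective immersion, and hence an
embedding since $X$ is compact. The space
$V=dF_k(\C T_xX)\cap T^{1,0}\C\mathbb P^{d_k-1}$ contains $dF_k(T^{1,0}_xX)$.
Since $V\cap\ol V=0$, its dimension is at most $n-1$, so the two spaces are
equal. Hence $F_k$ is a CR embedding. The action on the image is locally free
because $dF_k(T)$ vanishes nowhere.

Finally, $\widehat F_k$ is well defined, CR and equivariant for the same
reasons as $F_k$. The map $F_k$ is $\widehat F_k$ followed by the diagonal
map $[a_j]\mapsto[\tau(\alpha_j/k)a_j]$, which is holomorphic near
$\widehat F_k(X)$. So $\widehat F_k$ is an injective immersion too, and the
same dimension count applies.
\end{proof}

\end{document}
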